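\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bH}{\boldsymbol{H}}

\title[Quasinilpotent Hankel Operators via Cauchy's Theorem]
      {Noncompact Quasinilpotent Hankel Operators via Cauchy's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sang's theorem that, for real $a\neq0$, the Hankel
operator $\bH_k$ with kernel $k(t)=t^{-1+ia}$ is quasinilpotent and not compact
on $L^2(\R_+)$. Rotating a contour gives $\bH_k^2=iAB=ie^{\pi a}BA$ for two
bounded operators $A$ and $B$. As $AB$ and $BA$ have the same spectral radius,
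that radius is zero. We also give a direct passage to the Hankel operator on
the Hardy space with symbol $((1-z)/(1+z))^{ia}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^2(\T)$ be the Hardy space of the unit circle, with orthonormal basis
$\{z^n\}_{n\geqslant0}$. A function $f\in L^\infty(\T)$ with Fourier
coefficients $f_n$ determines a bounded Hankel operator $H_f$ on $H^2(\T)$ by
\begin{equation}\label{matrix}
\langle H_fz^n,z^m\rangle=f_{m+n+1},\qquad m,n\geqslant0 .
\end{equation}
Its counterpart on $L^2(\R_+)$ is the integral Hankel operator with kernel $k$,
\[
(\bH_kf)(x)=\int_0^\infty k(x+y)f(y)\,dy .
\]

A bounded operator $T$ is quasinilpotent when $\sigma(T)=\{0\}$, that is, when
its spectral radius $r(T)=\lim\|T^n\|^{1/n}$ vanishes. Since
$(ST)^{n+1}=S(TS)^nT$, any two bounded operators satisfy
\begin{equation}\label{radius}
r(ST)=r(TS).
\end{equation}

By a result of Power \cite{Power}, the only nilpotent Hankel operator is zero.
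Answering a question of Power, Megretskii \cite{Megretskii} found a nonzero
quasinilpotent one. That example is compact, and Peller \cite{Peller} raised
the problem of finding a noncompact example. Sang \cite{Sang} solved the problem
with the following results, which we reprove in Theorems \ref{main1}
and~\ref{main2}. All complex powers take their principal values.

\medskip
\noindent\textbf{Main results} (Sang \cite{Sang})\textbf{.}
Fix $a\in\R\setminus\{0\}$, and put
\[
k(t)=t^{-1+ia},\qquad \psi(z)=\Bigl(\frac{1-z}{1+z}\Bigr)^{ia}.
\]
Then $\bH_k$ on $L^2(\R_+)$ and $H_\psi$ on $H^2(\T)$ are bounded and
quasinilpotent, and neither is compact. Moreover, $\bH_k$ is unitarily
equivalent to $-2^{ia}\Gamma(ia)H_\psi$.
\medskip

The proof in \cite{Sang}, the only earlier one known to us, was suggested by a
representation of Hankel operators due to Yafaev \cite{Yafaev}. It uses the
Mellin transform to turn $\bH_k$ into a weighted translation, finds the weight
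from a beta integral, obtains its decay from the reflection formula, and
estimates the norms of the powers. The symbol $\psi$ is then computed from
identities for Laguerre functions.

Here quasinilpotence follows from \eqref{radius} and a single identity,
Proposition \ref{square}. This requires no transform, no special function and
no estimate of powers. To pass to $H_\psi$, we compare the two operators on
exponentials and on reproducing kernels, which makes the Laguerre identities
unnecessary.

The tools are known. Rotating the variable into the complex plane is the idea
behind the complex scaling of Aguilar and Combes \cite{AC}. Brooke, Busch and
Pearson \cite[Lemma 2.1]{BBP} record that a relation $AB=\lambda BA$ with
$|\lambda|\neq1$ forces $AB$ to be quasinilpotent. Our contribution is the
observation that $\bH_k^2$ is such a product. The behaviour of $\bH_k$ under
real dilations, from which we get noncompactness, is used in \cite{Sang} to
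identify the kernel; see also Pushnitski and Sobolev \cite{PS}. The unitary map
in Theorem \ref{main2} is the standard one, and the calculation there is a
shortened form of Sang's.

\section{Proof of the Main Results}

The function $k(z)=z^{-1+ia}$ is holomorphic off $(-\infty,0]$, and
\begin{equation}\label{k}
|k(z)|\leqslant\frac{e^{\pi|a|/2}}{|z|},\qquad
k(-iz)=ie^{\pi a/2}k(z)\qquad(\operatorname{Re}z>0).
\end{equation}
For $f\in L^2(\R_+)$, put
\[
(Af)(x)=\int_0^\infty k(x+iy)f(y)\,dy,\qquad
(Bf)(x)=\int_0^\infty k(ix+y)f(y)\,dy .
\]
Hilbert's inequality \cite[Theorem 316]{HLP} says that the kernel $1/(x+y)$
defines a bounded operator on $L^2(\R_+)$. By \eqref{k}, a constant multiple of
this kernel dominates the kernels of $\bH_k$, $A$ and $B$. So these three
operators are bounded, and by Fubini's theorem their products are found by
composing the kernels.

\begin{proposition}\label{square}
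We have $\bH_k^2=iAB=ie^{\pi a}BA$.
\end{proposition}

\begin{proof}
Fix $x,y>0$ and let $F(z)=k(x+z)k(z+y)$. The kernel of $\bH_k^2$ at $(x,y)$ is
$\int_0^\infty F(t)\,dt$. The function $F$ is holomorphic near the closed right
half-plane, and $F(z)=O(|z|^{-2})$ on that half-plane. Cauchy's theorem, applied
to large quarter-discs in the first and fourth quadrants, therefore gives
\[
\int_0^\infty F(t)\,dt=i\int_0^\infty F(it)\,dt=-i\int_0^\infty F(-it)\,dt .
\]
Since $x-it=-i(ix+t)$ and $y-it=-i(t+iy)$, we have by \eqref{k}
\[
F(it)=k(x+it)\,k(it+y),\qquad F(-it)=-e^{\pi a}\,k(ix+t)\,k(t+iy).
\]
The integrals of these two functions over $t>0$ are the kernels of $AB$ and
$-e^{\pi a}BA$ at $(x,y)$.
\end{proof}

\begin{theorem}\label{main1}
The operator $\bH_k$ is quasinilpotent and not compact.
\end{theorem}

\begin{proof}
By Proposition \ref{square} and \eqref{radius},
\[
r(\bH_k)^2=r(AB)=r(BA)=e^{-\pi a}\,r(\bH_k)^2 .
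\]
As $a\neq0$, this forces $r(\bH_k)=0$.

Let $\chi$ be the indicator function of $(1,2)$. The functions
$\chi_n(x)=2^{n/2}\chi(2^nx)$ are orthonormal, and a change of variable gives
$(\bH_k\chi_n)(x)=2^{n/2-ina}(\bH_k\chi)(2^nx)$. Hence
$\|\bH_k\chi_n\|=\|\bH_k\chi\|$ for all $n$. This number is positive, because
$ia(\bH_k\chi)(x)=(x+2)^{ia}-(x+1)^{ia}\neq0$ for large $x$. A compact operator
maps an orthonormal sequence to a null sequence, so $\bH_k$ is not compact.
\end{proof}

We turn to the Hardy space. The map $(1-z)/(1+z)$ takes the unit disc into the
right half-plane, so $\psi$ is holomorphic and bounded in the disc. In
particular, $H_\psi$ is bounded.

One integral is needed. For distinct $p,q>0$, the substitution $x=t(1-u)$,
$y=tu$ gives
\begin{equation}\label{exp}
\begin{aligned}
\langle\bH_ke^{-px},e^{-qx}\rangle
&=\int_0^1\!\!\int_0^\infty t^{ia}e^{-t(q+(p-q)u)}\,dt\,du\\
&=\int_0^1\frac{\Gamma(1+ia)\,du}{(q+(p-q)u)^{1+ia}}
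=-\Gamma(ia)\,\frac{p^{-ia}-q^{-ia}}{p-q}.
\end{aligned}
\end{equation}

\begin{theorem}\label{main2}
Let $c=-2^{ia}\Gamma(ia)$. There is a unitary operator
$U:H^2(\T)\to L^2(\R_+)$ with $U^*\bH_kU=cH_\psi$. Consequently, $H_\psi$ is
quasinilpotent and not compact.
\end{theorem}

\begin{proof}
For $-1<\lambda<1$, put
\[
K_\lambda(z)=\frac1{1-\lambda z},\qquad
p_\lambda=\frac{1+\lambda}{2(1-\lambda)},\qquad
E_\lambda(x)=\frac{e^{-p_\lambda x}}{1-\lambda}.
\]
Then $p_\lambda^{-ia}=2^{ia}\psi(\lambda)$, and
\begin{equation}\label{p}
p_\lambda+p_\mu=\frac{1-\lambda\mu}{(1-\lambda)(1-\mu)},\qquad
p_\lambda-p_\mu=\frac{\lambda-\mu}{(1-\lambda)(1-\mu)}.
\end{equation}
The first formula shows that
$\langle E_\lambda,E_\mu\rangle=(1-\lambda\mu)^{-1}
=\langle K_\lambda,K_\mu\rangle$.
The $K_\lambda$ span a dense subspace of $H^2(\T)$ by the identity theorem.
The $E_\lambda$ span a dense subspace of $L^2(\R_+)$, since $p_\lambda$ runs
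through $(0,\infty)$ and the Laplace transform is injective. So
$K_\lambda\mapsto E_\lambda$ extends to a unitary operator $U$.

For $\lambda\neq\mu$, we use \eqref{exp}, \eqref{p} and then \eqref{matrix} to
obtain
\[
\langle\bH_kUK_\lambda,UK_\mu\rangle
=c\,\frac{\psi(\lambda)-\psi(\mu)}{\lambda-\mu}
=c\sum_{m,n\geqslant0}\psi_{m+n+1}\lambda^n\mu^m
=c\,\langle H_\psi K_\lambda,K_\mu\rangle .
\]
By continuity, the outer terms also agree when $\lambda=\mu$. Thus
$U^*\bH_kU=cH_\psi$. Since $c\neq0$, the last assertion follows from
Theorem \ref{main1}.
\end{proof}

\begin{remark}
The main results are now proved. On the way to them, Sang
\cite[Theorem 2.2]{Sang} determines which weighted translations
$(Wg)(s)=\phi(s)g(s-a)$ correspond to Hankel operators under the Mellin
transform $(\mathcal Mf)(s)=(2\pi)^{-1/2}\int_0^\infty x^{-1/2-is}f(x)\,dx$.
We have not used this step, but recall Sang's argument for comparison.

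Suppose that $\mathcal M^{-1}W\mathcal M=\bH_h$. The transform $\mathcal M$
turns the dilation $(V_\rho f)(x)=\rho^{1/2}f(\rho x)$ into multiplication by
$\rho^{is}$, so $\bH_hV_\rho=\rho^{-ia}V_\rho\bH_h$ for all $\rho>0$. This says
that $t^{1-ia}h(t)$ is invariant under dilations. Hence $h=Ck$ for a constant
$C$. Applying Fubini's theorem to $\mathcal M\bH_hf$ with
$f\in C_c^\infty(\R_+)$ then gives
\[
\phi(s)=C\int_0^\infty t^{-1/2-is}k(1+t)\,dt
=C\,\frac{\Gamma(\frac12-is)\,\Gamma(\frac12+i(s-a))}{\Gamma(1-ia)} .
\]
\end{remark}

\medskip
\noindent\textbf{AI Disclosure.}
This note, including its proofs, was written by an AI system.

\begin{thebibliography}{9}

\bibitem{AC}
J. Aguilar and J. M. Combes,
\emph{A class of analytic perturbations for one-body Schr\"odinger
Hamiltonians}, Comm. Math. Phys. \textbf{22} (1971), 269--279.

\bibitem{BBP}
J. A. Brooke, P. Busch and D. B. Pearson,
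\emph{Commutativity up to a factor of bounded operators in complex Hilbert
space}, Proc. R. Soc. Lond. A \textbf{458} (2002), 109--118;
arXiv:math/0007049.

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Megretskii}
A. V. Megretskii,
\emph{A quasinilpotent Hankel operator},
Algebra i Analiz \textbf{2} (1990), no.~4, 201--212.

\bibitem{Peller}
V. V. Peller,
\emph{An excursion into the theory of Hankel operators},
in: Holomorphic Spaces, MSRI Publ. \textbf{33}, Cambridge University Press,
1998, 65--120.

\bibitem{Power}
S. C. Power,
\emph{Quasinilpotent Hankel operators},
in: Linear and Complex Analysis Problem Book, Lecture Notes in Math.
\textbf{1043}, Springer, 1984.

\bibitem{PS}
A. Pushnitski and A. Sobolev,
\emph{Hankel operators with band spectra and elliptic functions},
arXiv:2307.09242.

\bibitem{Sang}
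Y. Sang,
\emph{Examples of noncompact quasinilpotent Hankel operators},
arXiv:2609.25184.

\bibitem{Yafaev}
D. R. Yafaev,
\emph{A new representation of Hankel operators and its spectral consequences},
arXiv:1801.00706.

\end{thebibliography}

\end{document}
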